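\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand\G{\mathcal{GD}}
\DeclareMathOperator\ds{ds}
\newcommand\U{-- ++(1,1) circle(1.2pt)}
\newcommand\D{-- ++(1,-1) circle(1.2pt)}

\begin{document}

\title{A short proof of the formula for the degree of symmetry\\ of grand Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The degree of symmetry of a lattice path counts the steps in its left half whose mirror images also belong to the path. Elizalde found the generating function of this statistic on grand Dyck paths by passing to bicolored Motzkin paths. We derive his formula from a single linear equation, obtained by cutting a path at one symmetric step and at its mirror image. The only input is the generating function of the central binomial coefficients. The argument applies to any finite set of steps, and so it also solves Elizalde's problem of enumerating grand Motzkin paths by degree of symmetry.
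\end{abstract}

\section{Introduction}

A lattice path that is not symmetric may still share many steps with its reflection. Elizalde~\cite{Eli,EliFPSAC} introduced the degree of symmetry to record this overlap. The central result of~\cite{Eli}, Theorem~3.1 there, gives its distribution on grand Dyck paths. In this paper we prove that theorem directly from the definition, without introducing any other family of paths.

A {\em grand Dyck path} of {\em semilength} $n$ goes from $(0,0)$ to $(2n,0)$ using steps $U=(1,1)$ and $D=(1,-1)$. We write $\G_n$ for the set of these paths, and $\G=\bigcup_{n\ge0}\G_n$. For $P\in\G_n$ and $1\le i\le n$, the $i$th step of $P$ is {\em symmetric} if the reflection in the line $x=n$ carries it, as a segment in the plane, onto step $2n+1-i$. The number of symmetric steps is the {\em degree of symmetry} $\ds(P)$. Figure~\ref{fig:cut} shows an example.

\begin{figure}[htb]
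\centering
\begin{tikzpicture}[scale=0.55]
\fill[gray!15] (4,-1.3) rectangle (10,3.5);
\draw[dotted] (-1,0)--(15,0);
\draw[dashed,thick] (7,-1.3)--(7,3.8);
\draw[thick,blue] (0,0) circle(1.2pt) \U\U\D\U\D\U\U\D\U\D\D\D\D\U;
\draw[red,ultra thick] (3,1)--(4,2) (10,2)--(11,1) (6,2)--(7,3)--(8,2);
\foreach \x in {3,4,10,11} {\draw[dotted] (\x,-2.3)--(\x,3.5);}
\node at (1.5,-1.9) {$L$};
\node at (3.5,-1.9) {$a$};
\node at (7,-1.9) {$Q$};
\node at (10.5,-1.9) {$b$};
\node at (12.5,-1.9) {$R$};
\end{tikzpicture}
\caption{A path $P\in\G_7$ with $\ds(P)=2$. Its symmetric steps, in positions $4$ and $7$, are red, as are their reflections. The labels show the factorization~\eqref{eq:cut} for $i=4$.}
\label{fig:cut}
\end{figure}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:GD} contains the proof, followed by a comparison with earlier arguments and a refinement. In Section~\ref{sec:GM} we apply the same proof to other step sets, including that of grand Motzkin paths. Section~\ref{sec:open} discusses paths that stay above the $x$-axis.

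\section{Preliminaries}\label{sec:prelim}

We regard a path $W$ as the word formed by its steps, and we write $|W|$ for its length. Thus $\G$ is the set of words, including the empty one, with equally many letters $U$ and $D$. By the binomial theorem,
\begin{equation}\label{eq:B}
B(z):=\sum_{n\ge0}|\G_n|\,z^n=\sum_{n\ge0}\binom{2n}{n}z^n=\sum_{n\ge0}\binom{-1/2}{n}(-4z)^n=\frac{1}{\sqrt{1-4z}}.
\end{equation}
All generating functions are formal power series.

\section{Symmetry of grand Dyck paths}\label{sec:GD}

We can now state and prove Elizalde's formula.

\begin{theorem}[{\cite[Thm.\ 3.1]{Eli}}]\label{thm:main}
Grand Dyck paths are counted by degree of symmetry and semilength by the series
$$G(s,z):=\sum_{n\ge0}\sum_{P\in\G_n}s^{\ds(P)}z^n=\frac{1}{2(1-s)z+\sqrt{1-4z}}.$$
\end{theorem}

\begin{proof}
Given $P\in\G_n$ and $1\le i\le n$, write
\begin{equation}\label{eq:cut}
P=L\,a\,Q\,b\,R,\qquad\text{where $a,b$ are steps and } |L|=|R|=i-1.
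\end{equation}
The steps $a$ and $b$ are mirror images exactly when their slopes are opposite and their inner endpoints have the same height, that is, when $ab\in\{UD,DU\}$ and $Q\in\G$. In that case, deleting $aQb$ leaves a path $LR\in\G$. Conversely, we may insert $UQD$ or $DQU$, for any $Q\in\G$, at the midpoint of any path in $\G$. Hence $(P,i)\mapsto(LR,\,ab,\,Q)$ is a bijection from paths with a chosen symmetric step to $\G\times\{UD,DU\}\times\G$.

Give such a pair $(P,i)$ the weight $s^{\ds(Q)}z^n$. By the bijection, the total weight is $B\cdot 2z\cdot G$. On the other hand, $Q$ is centered in $P$, so the symmetric steps of $Q$ are those of $P$ that come after $a$. A path $P$ with $\ds(P)=k$ therefore contributes $(s^{k-1}+\dots+s+1)z^n=\frac{s^k-1}{s-1}z^n$, which is also correct for $k=0$. Summing over $P$, we get
\begin{equation}\label{eq:linear}
\frac{G-B}{s-1}=2zBG.
\end{equation}
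Equivalently, $1/G=2(1-s)z+1/B$, and Equation~\eqref{eq:B} completes the proof.
\end{proof}

Let us compare this with earlier work. The proof in~\cite{Eli} folds $P$ into a pair of paths and encodes the pair as a bicolored grand Motzkin path. It then splits this path at its visits to the $x$-axis, and counts the pieces by solving the quadratic equation for bicolored Motzkin paths \cite[Lem.\ 2.1, 2.2 and 3.3]{Eli}. Roitner~\cite{Roitner} uses the same encoding for non-crossing pairs.

A shorter route can be extracted from the work of Gessel, Goddard, Shur, Wilf and Yen \cite[Sec.\ 1 and 5]{GGSWY}, although their statistic is the number of common vertices of two paths. They factor a pair of paths with common endpoints into irreducible pairs, and they recover the series $1-\sqrt{1-4z}$ of these from the count of all pairs. Theorem~\ref{thm:main} follows if one folds $P$, reweights the irreducible pairs of length one, and reassembles the factors. The proof above dispenses with the folding and with the irreducible pieces: it makes one cut, and both parts are again arbitrary grand Dyck paths.

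Its two ingredients have precedents. The factorization~\eqref{eq:cut} is an analogue for grand Dyck paths of the one that defines centered tunnels of Dyck paths~\cite{ED03}. The weighting that gives~\eqref{eq:linear} is a one-mark form of the standard technique of marking occurrences with weight $s-1$ \cite[Sec.\ III.7]{FS}. That technique is applied in~\cite[Cor.\ 4.9]{Eli} to a different statistic, the number of peaks at height~$1$.

\medskip

The Motzkin paths in~\cite{Eli} also supply a four-variable series \cite[Lem.\ 2.2]{Eli}, which is used there for partitions and bargraphs. Our bijection gives this series as well. Let $d(P)$ and $u(P)$ be the numbers of $D$ and $U$ steps in the left half of $P$, and let $\ds_D(P)$ and $\ds_U(P)$ count the symmetric ones among them.

\begin{proposition}\label{prop:refined}
We have
$$\sum_{P\in\G}x^{d(P)}y^{u(P)}s_D^{\ds_D(P)}s_U^{\ds_U(P)}=\frac{1}{(1-s_D)x+(1-s_U)y+\sqrt{(1-x-y)^2-4xy}}.$$
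\end{proposition}

\begin{proof}
Let $\widetilde G$ be the left-hand side, and let $\widetilde B$ be its value at $s_D=s_U=1$. If the symmetric steps of $P$ have directions $a_1,\dots,a_k$ from left to right, then
$$s_{a_1}\cdots s_{a_k}-1=\sum_{j=1}^k(s_{a_j}-1)\,s_{a_{j+1}}\cdots s_{a_k}.$$
Multiply by $x^{d(P)}y^{u(P)}$ and sum over $P$. In~\eqref{eq:cut}, the left half of $P$ consists of the left half of $LR$, the step $a$, and the left half of $Q$. The bijection thus yields
$$\widetilde G-\widetilde B=\widetilde B\,\bigl((s_D-1)x+(s_U-1)y\bigr)\,\widetilde G,$$
so that $1/\widetilde G=(1-s_D)x+(1-s_U)y+1/\widetilde B$.

We compute $\widetilde B$ as Elizalde and Deutsch do in~\cite[Sec.\ 3.1]{ED21}. Pair step $i$ with step $2n+1-i$, for $1\le i\le n$. A word lies in $\G$ exactly when it has equally many pairs $UU$ and $DD$, say $j$ of each. These have weight $(xy)^j$ and can be ordered in $\binom{2j}{j}$ ways. The $2j+1$ gaps around them hold arbitrary sequences of pairs $DU$ and $UD$, of weights $x$ and $y$. By~\eqref{eq:B},
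\[
\widetilde B=\sum_{j\ge0}\binom{2j}{j}\frac{(xy)^j}{(1-x-y)^{2j+1}}=\frac{1}{\sqrt{(1-x-y)^2-4xy}}.\qedhere
\]
\end{proof}

\section{Symmetry of grand Motzkin paths}\label{sec:GM}

Problem~8.4 in~\cite{Eli} asks, in part, for the analogue of Theorem~\ref{thm:main} for grand Motzkin paths. The complication noted there is that the auxiliary paths can cross the $x$-axis without having a vertex on it. Our proof has no auxiliary paths, and it works for any steps.

Let $S$ be a finite set of integers. An {\em $S$-bridge} of length $m$ is a path from $(0,0)$ to $(m,0)$ with steps $(1,a)$, $a\in S$; equivalently, it is a word over $S$ with sum zero. For an $S$-bridge $P$, let $\ds(P)$ be the number of $i\le m/2$ such that the reflection in $x=m/2$ carries step $i$ onto step $m+1-i$. In particular, the middle step of a path of odd length is not counted. Let $B_S(t)=\sum_P t^{|P|}$ be the series of all $S$-bridges, and let $E_S(t)=\frac12\bigl(B_S(t)+B_S(-t)\bigr)$ be its even part.

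\begin{theorem}\label{thm:S}
Let $c=|\{a\in S:-a\in S\}|$. Summing over all $S$-bridges $P$,
$$G_S(s,t):=\sum_P s^{\ds(P)}t^{|P|}=\frac{B_S(t)}{1+c(1-s)t^2E_S(t)}.$$
\end{theorem}

\begin{proof}
In the factorization~\eqref{eq:cut}, the step $a$ is symmetric exactly when $b=-a$ and $Q$ is an $S$-bridge. As before, bridges with a chosen symmetric step correspond to triples $(LR,ab,Q)$. Now $LR$ is any bridge of even length, there are $c$ choices for $ab$, and $Q$ is any bridge. Summing the weight $s^{\ds(Q)}t^{|P|}$ in the same two ways gives $(G_S-B_S)/(s-1)=E_S\cdot ct^2\cdot G_S$, and we solve for $G_S$.
\end{proof}

Grand Motzkin paths are the $S$-bridges for $S=\{-1,0,1\}$.

\begin{corollary}\label{cor:GM}
With $s$ marking the degree of symmetry and $t$ marking the length, grand Motzkin paths have generating function
$$\left(\sqrt{1-2t-3t^2}+\frac{3(1-s)t^2}{2}\left(1+\sqrt{\frac{1-2t-3t^2}{1+2t-3t^2}}\,\right)\right)^{-1}.$$
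\end{corollary}

\begin{proof}
Each grand Motzkin path arises uniquely from a grand Dyck path by inserting a possibly empty run of horizontal steps at every vertex. Hence
$$B_S(t)=\sum_{j\ge0}\binom{2j}{j}\frac{t^{2j}}{(1-t)^{2j+1}}=\frac{1}{\sqrt{1-2t-3t^2}},$$
and Theorem~\ref{thm:S} applies with $c=3$.
\end{proof}

Table~\ref{tab:GM} lists some coefficients of this series.

\begin{table}[htb]
\centering
\begin{tabular}{c||r|r|r|r|}
$m\setminus k$ & 0 & 1 & 2 & 3\\ \hline\hline
1 & 1 & & & \\ \hline
2 & 0 & 3 & & \\ \hline
3 & 4 & 3 & & \\ \hline
4 & 10 & 0 & 9 & \\ \hline
5 & 30 & 12 & 9 & \\ \hline
6 & 54 & 60 & 0 & 27\\ \hline
7 & 210 & 120 & 36 & 27\\ \hline
\end{tabular}
\caption{Grand Motzkin paths of length $m\le7$, counted by their degree of symmetry $k$.}
\label{tab:GM}
\end{table}

\section{Further research}\label{sec:open}

The factorization~\eqref{eq:cut} is also available for Dyck paths, which may not go below the $x$-axis. If $P$ is a Dyck path and $a$ is symmetric, then $LR$ is a Dyck path too. However, how far $aQb$ may descend depends on the height of the midpoint of $LR$, so the triples no longer form a Cartesian product. The same happens for Motzkin paths. Our argument therefore does not settle the D-finiteness conjecture for Dyck paths \cite[Conj.\ 6.2]{Eli}, nor the part of \cite[Problem 8.4]{Eli} that concerns Motzkin paths.

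\begin{problem}
Solve the analogue of Equation~\eqref{eq:linear} for Dyck paths and Motzkin paths, in which the height of the chosen symmetric step is recorded.
\end{problem}

\begin{thebibliography}{9}

\bibitem{Eli} S. Elizalde, The degree of symmetry of lattice paths, arXiv:2002.12874.

\bibitem{EliFPSAC} S. Elizalde, Measuring symmetry in lattice paths and partitions, {\em S\'em. Lothar. Combin.} 84B (2020), Art.\ 26, 12 pp.

\bibitem{ED03} S. Elizalde and E. Deutsch, A simple and unusual bijection for Dyck paths and its consequences, {\em Ann. Comb.} 7 (2003), 281--297.

\bibitem{ED21} S. Elizalde and E. Deutsch, The degree of asymmetry of sequences, arXiv:2107.06188.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\em Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{GGSWY} I. Gessel, W. Goddard, W. Shur, H. S. Wilf and L. Yen, Counting pairs of lattice paths by intersections, {\em J. Combin. Theory Ser. A} 74 (1996), 173--187; arXiv:math/9409212.

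\bibitem{Roitner} V. Roitner, Contacts and returns in 2-watermelons without wall, {\em Bull. Inst. Combin. Appl.} 89 (2020).

\end{thebibliography}

\end{document}
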